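# The price of a Lipschitz certificate: sharp depth bounds and an exponential separation for frame shrinkage networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks built from nonexpansive layers, such as frame soft shrinkage operators, were recently shown to approximate every nonexpansive map. We determine the depth this requires. To approximate all 1-Lipschitz maps on the unit ball of $\mathbb R^n$ to a fixed accuracy, with certified Lipschitz constant $\kappa$ and unlimited width, depth $\exp(\Theta(n/\kappa^2))$ is necessary and sufficient, for $1\le\kappa\le c\sqrt{n/\log n}$. The lower bound holds already for a proximity operator. We also give an explicit 1-Lipschitz function, computed by a ReLU network of polynomial size, for which every certified approximation needs depth $\exp(n^{\Omega(1)})$, even with $\kappa=n^{\Omega(1)}$. A similar size bound holds for semidefinite certificates. The separation follows from a general theorem: matching Gaussian moments fools certified networks. All lower bounds are unconditional.

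## 1. Introduction

Geppert and Plonka [GP] proved that the frame soft shrinkage operator $T^\dagger S_\tau T$ is a proximity operator. They wanted a cheap, provably nonexpansive operator that could replace an expensive proximity operator or serve as a network layer. This led to Parseval proximal networks [H+]. The underlying question is shared with plug-and-play imaging and certified robustness:

*What does it cost to build a nonexpansive map from pieces that certify its nonexpansiveness?*

### The models

Write $|\cdot|$ for the Euclidean norm and $B^n$ for the unit ball. The letters $c,C$ denote positive absolute constants, whose values may change.

Let $\mathcal N_L$ be the class of **certified networks of depth $L$**,
$$g=A_L\circ\Phi_L\circ A_{L-1}\circ\dots\circ\Phi_1\circ A_0 .$$
Each $A_i$ is affine, with linear part of spectral norm at most 1. Each $\Phi_i$ applies a 1-Lipschitz function to each coordinate. These functions may differ from neuron to neuron, and the widths and biases are arbitrary. Thus $\kappa g$ has certified Lipschitz constant $\kappa$.

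The class $\mathcal N_1$ contains frame shrinkage for every Parseval frame, and spectrally normalized ReLU and spline layers. It contains MaxMin, which is an absolute value in rotated coordinates. It also contains the residual layer $u\mapsto u-2W^*(Wu+b)_+$ with $\|W\|\le1$: this has the form $V^*\Phi(Vu)$ for the isometry $Vu=(Wu,\sqrt{I-W^*W}\,u)$.

We also consider certificates that are not layerwise. Let $\mathcal C_S$ be the class of functions $g:\mathbb R^n\to\mathbb R$ that satisfy an identity
$$|x-y|^2-(g(x)-g(y))^2=|u(x)-u(y)|^2+\sum_{j=1}^S a_j(x)b_j(y)\qquad(x,y\in\mathbb R^n),\tag{1}$$
where $u$ maps into a Euclidean space and $a_j,b_j\ge0$ are Borel.

A ReLU network with $S$ neurons that LipSDP [F+] certifies to be 1-Lipschitz belongs to $\mathcal C_{2S}$, whatever its architecture. (We mean the valid, diagonal-multiplier version; see [P+].) Indeed, write $\Delta t=t(x)-t(y)$. LipSDP expresses the left side of (1) as a positive semidefinite form in increments, plus a nonnegative multiple of
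$$\Delta t_+\,(\Delta t-\Delta t_+)=t_+(x)t_-(y)+t_-(x)t_+(y)$$
for each preactivation $t$.

### Previous results

Universality under Euclidean constraints was left open by Anil, Lucas and Grosse [ALG]. It was proved in 2026 by Goujon [Go], and for further architectures by Murari, Furuya and Schönlieb [MFS]. The latter obtain accuracy $\varepsilon$ with width and depth $O(\varepsilon^{-(n+2)})$ in fixed dimensions.

The negative results I know concern particular activations such as ReLU, or the $\ell^\infty$ norm [HCC, ALG, NGBU, Z+]. The NP-hardness of computing Lipschitz constants [VS] concerns a given network, rather than all networks that approximate a given function. I know of no earlier depth lower bound for $\mathcal N_L$ that is superpolynomial in the dimension, and no superpolynomial separation between these certified classes and unconstrained networks.

### New results

Let $L(n,\kappa,\varepsilon)$ be the least $L$ with the following property: for every 1-Lipschitz map $F$ from $B^n$ to any Euclidean space, some $g\in\mathcal N_L$ satisfies $|F-\kappa g|\le\varepsilon$ on $B^n$.

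**Theorem 1 (the depth law).** Let $n$ be sufficiently large, $\kappa\ge1$ and $0<\varepsilon\le1/4$.

(a) $L(n,\kappa,\varepsilon)\ge n^{-1}e^{cn/\kappa^2}$. This depth is already needed for one convex scalar function. It is also needed for one proximity operator, the basis pursuit denoiser of a unit-norm frame.

(b) If $\kappa\ge C$, then $L(n,\kappa,\varepsilon)\le C(\kappa/\varepsilon)^2e^{Cn/\kappa^2}$. For every $\kappa\ge1$, $L(n,\kappa,\varepsilon)\le(C/\varepsilon)^{n/2+2}$. The squares of these bounds suffice if the only activation is ReLU, or soft shrinkage with a suitable threshold.

Consequently, for fixed $\varepsilon$,
$$\log L(n,\kappa,\varepsilon)\asymp n/\kappa^2\qquad\text{for }1\le\kappa\le c\sqrt{n/\log n}.$$

At polynomial depth, certification therefore loses a factor of order $\sqrt{n/\log n}$ in the worst case, however wide the network is. The examples in (a) have exponentially long descriptions. The next two theorems show that a polynomial loss persists for a function that is easy to compute. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$.

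**Theorem 2 (moment matching fools certified networks).** Let $\nu$ be a probability measure with the same moments as $\gamma$ up to degree $d\ge8$. Then
$$|\mathbb E_\nu g-\mathbb E_\gamma g|\le C\sqrt n\cdot\begin{cases}d^{-1/14}\sqrt{\log(Ld)}&\text{for scalar }g\in\mathcal N_L,\\ d^{-1/3}\log^2(Sd)&\text{for }g\in\mathcal C_S.\end{cases}$$

**Theorem 3 (explicit exponential separation).** There is an absolute $\varepsilon_0>0$ such that, for infinitely many $n$, an explicit ReLU network of size $n^{O(1)}$ computes a 1-Lipschitz function $f_n:\mathbb R^n\to\mathbb R$ with the following property. If $\kappa\ge1$ and $|f_n-\kappa g|\le\varepsilon_0$ on $B^n$, then
$$g\in\mathcal N_L\ \Longrightarrow\ \kappa\ge\frac{c\,n^{1/14}}{\sqrt{\log(Ln)}},\qquad\qquad g\in\mathcal C_S\ \Longrightarrow\ \kappa\ge\frac{c\,n^{1/3}}{\log^2(Sn)}.$$

For bounded $\kappa$, the depth must be $\exp(\Omega(n^{1/7}))$. LipSDP returns a bound of at least $n^{1/3-o(1)}$ on *every* polynomial-size ReLU network that approximates $f_n$.

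### Method and credit

The lower bounds use a "pseudo-coupling". This is an operator that makes two distant distributions look close to every certified network. Its definition is inspired by pseudo-calibration [B+], and the role of nonnegative factorizations by extension complexity [Y].

Section 3 uses the duality proof of the dense model theorem [RTTV]. Approximation by low-degree squares appears in another form in [LRS]. Lemma 7 follows the complex-analytic method of [MN, EI]. The averaging construction in Lemma 9 is that of [MFS, Propositions 3.2–3.3], and parallels quantum transducers [BJY]. The code in Section 5 was used against low-degree tests in [HW].

### Notation

Let $\mathcal P_d$ be the polynomials of degree at most $d$, and $\Pi_d$ the orthogonal projection onto them in $L^2(\gamma)$. If $b=\sum_jb_j$ is the Hermite decomposition, put $U_\rho b=\sum_j\rho^jb_j$. For $0\le\rho\le1$,
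$$U_\rho b(x)=\mathbb E\,b\big(\rho x+\sqrt{1-\rho^2}\,Z\big),\qquad Z\sim\gamma.$$
We write $\|\cdot\|_p$ for the $L^p(\gamma)$ norm and $\|\cdot\|_\nu$ for the $L^2(\nu)$ norm. We use Gaussian hypercontractivity in the forms
$$\|U_\theta b\|_2\le\|b\|_{1+\theta^2},\qquad\|\Pi_db\|_4\le3^{d/2}\|b\|_2,\qquad\|\Pi_db\|_2\le3^{d/2}\|b\|_{4/3}.\tag{2}$$
On any probability space, Hölder's inequality gives
$$\|a\|_{L^{4/3}}\le R^{-1/2}\|a\|_{L^2}\quad\text{if }\mathbb P(a\ne0)\le R^{-2}.\tag{3}$$

Let $\bar\nu$ be the image of a measure $\nu$ under $x\mapsto x/\sqrt n$. Both $\mathcal N_L$ and $\mathcal C_S$ are invariant under $g\mapsto\sqrt n\,g(\cdot/\sqrt n)$.

Suppose $\mathbb E_\nu(|x|^2-n)^2\le4n$, as holds for $\gamma$. Then $\mathbb E_{\bar\nu}\big||x|-1\big|\le2/\sqrt n$. So for 1-Lipschitz $f,g$ on $\mathbb R^n$ and $\kappa\ge1$,
$$\sup_{B^n}|f-\kappa g|\le\varepsilon\quad\Longrightarrow\quad\mathbb E_{\bar\nu}|f-\kappa g|\le\varepsilon+4\kappa/\sqrt n.\tag{4}$$

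## 2. Pseudo-couplings

Let $\nu$ be a probability measure on $\mathbb R^n$ with finite second moment. A **pseudo-coupling** is a linear contraction $K:L^2(\gamma)\to L^2(\nu)$ with $K1=1$. Equality in Cauchy–Schwarz then gives $K^*1=1$.

For a Borel function $t\in L^2(\nu+\gamma)$ put
$$\|t\|_*^2=\|t\|_\nu^2+\|t\|_2^2,\qquad\mathcal E(t)=\|t\|_*^2-2\langle t,Kt\rangle_\nu.$$
If $K$ were the conditional expectation of a true coupling $(X,Y)$, then $\mathcal E(t)$ would be $\mathbb E(t(X)-t(Y))^2$. In general,
$$(\mathbb E_\nu t-\mathbb E_\gamma t)^2\le\|t-Kt\|_\nu^2\le\mathcal E(t)\le2\|t\|_*^2.\tag{5}$$
For vector-valued $t$, let $\mathcal E(t)=\sum_i\mathcal E(t_i)$.

Call $K$ **$\eta$-Markov** if
$$\mathcal E(\phi\circ t)\le\mathcal E(t)+\eta\|t\|_*^2$$
for all scalar $t$ and all 1-Lipschitz $\phi$ with $\phi(0)=0$.

**Lemma 4.** If $K$ is $\eta$-Markov, then every scalar $g\in\mathcal N_L$ satisfies
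$$(\mathbb E_\nu g-\mathbb E_\gamma g)^2\le\mathcal E(\mathrm{id})+L\eta\,(n+\mathbb E_\nu|x|^2).$$

*Proof.* Subtract from the input and output of each neuron its value at $x=0$. This changes $g$ by a constant. Now all affine maps are linear and all activations fix $0$.

Since $\mathcal E$ is a positive semidefinite quadratic form, $\mathcal E(Wt)\le\mathcal E(t)$ whenever $\|W\|\le1$. Each preactivation vector satisfies $|t(x)|\le|x|$. So an activation layer increases $\mathcal E$ by at most $\eta\sum_i\|t_i\|_*^2\le\eta(n+\mathbb E_\nu|x|^2)$. Finally, apply (5) to $g$. ∎

The width does not enter this bound. The next lemma reduces the Markov property to functions with few values.

**Lemma 5.** Let $0<\eta\le1\le R$, and assume:

1. $|\langle a,Kb\rangle_\nu|\le\eta\|a\|_\nu\|b\|_2$ whenever $\nu(a\ne0)\le R^{-2}$ or $\gamma(b\ne0)\le R^{-2}$.
2. $\mathcal E(\phi\circ t)\le\mathcal E(t)+\eta$ for every 1-Lipschitz $\phi$ with $\phi(0)=0$, whenever $\|t\|_*\le1$, $|t|\le R$, and $t$ takes at most $3R/\eta$ values.

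Then $K$ is $21\eta$-Markov.

*Proof.* After rescaling $t$ and $\phi$, assume $\|t\|_*=1$. Put
$$\mathcal D(t)=\mathcal E(t)-\mathcal E(\phi\circ t)=\int\big(t^2-\phi(t)^2\big)\,d(\nu+\gamma)-2\langle t,Kt\rangle_\nu+2\langle\phi(t),K\phi(t)\rangle_\nu.$$
Let $t'=t\,1_{|t|\le R}$. The integrand is nonnegative, so replacing $t$ by $t'$ does not increase the integral. By Chebyshev's inequality and assumption 1, each inner product changes by at most $2\eta$. Hence $\mathcal D(t)\ge\mathcal D(t')-8\eta$.

Round $t'$ towards zero to a multiple of $\eta$, obtaining $t''$. By (5), $|\mathcal E(a)-\mathcal E(b)|\le2\|a-b\|_*\|a+b\|_*$. Therefore $\mathcal D(t')\ge\mathcal D(t'')-8\sqrt2\,\eta$. Assumption 2 gives $\mathcal D(t'')\ge-\eta$. ∎

## 3. The sharp lower bound

**Proposition 6.** For large $n$ there are $N\le e^{n/100}$ nonzero points spanning $\mathbb R^n$ whose empirical measure $\nu$ satisfies $\mathbb E_\nu(|x|^2-n)^2\le4n$ and
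$$|\mathbb E_\nu g-\mathbb E_\gamma g|\le C\sqrt{\log(Ln)}\qquad\text{for all }L\ge1\text{ and all scalar }g\in\mathcal N_L.$$

*Proof.* **Step 1: the points.** Put
$$d=\lfloor c_0n\rfloor,\quad Q=3^d\binom{n+d}d,\quad R=Q^4,\quad m=3Q^5,\quad\zeta=Q^{-12},\quad N=Q^{32}.$$
For a small absolute $c_0>0$ we have $N\le e^{n/100}$. Let $\Psi(x)$ be the vector of orthonormal Hermite polynomials of degree at most $d$. By (2), $\mathbb E_\gamma|\Psi|^4\le Q^2$.

Draw $x_1,\dots,x_N$ independently from $\gamma$. With positive probability all of the following hold:

- (A) $\mathbb E_\nu|\Psi|^4\le5Q^2$.
- (B) $\|\mathbb E_\nu\Psi\Psi^{\mathsf T}-I\|\le\zeta$.
- (C) $\mathbb E_\nu\max_ip_i\le\mathbb E_\gamma\max_ip_i+\zeta$ for all $p_1,\dots,p_m\in\mathcal P_d$ with $\sum_i\|p_i\|_2^2\le1$.

Indeed, (A) fails with probability at most $1/5$. The expected squared Hilbert–Schmidt norm of the matrix in (B) is at most $Q^2/N$, so (B) fails with probability at most $Q^{-6}$.

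For (C), use Gaussian symmetrization and then the Sudakov–Fernique inequality, which applies because $\max$ is 1-Lipschitz on $\mathbb R^m$. With independent standard Gaussians $g_j,g_{ij}$,
$$\mathbb E\sup_p(\mathbb E_\nu-\mathbb E_\gamma)\max_ip_i\le\frac{\sqrt{2\pi}}N\,\mathbb E\sup_p\sum_jg_j\max_ip_i(x_j)\le\frac{\sqrt{2\pi}}N\,\mathbb E\sup_p\sum_{i,j}g_{ij}p_i(x_j).$$
By Cauchy–Schwarz this is at most $\sqrt{2\pi mQ/N}\le5Q^{-13}$. So (C) fails with probability at most $5/Q$.

Fix such points, all nonzero. By (B), they span $\mathbb R^n$ and satisfy the stated moment bound.

**Step 2: the operator.** Put $\rho=1-\log(Ln)/d$. If $\rho<1/2$, the claim follows from the trivial bound $\mathbb E_\nu|x|+\mathbb E_\gamma|x|\le3\sqrt n$. Otherwise
$$\zeta\le1/n\le1-\rho,\qquad1/Q\le\rho^d\le1/(Ln).$$
Define
$$K_0=\Pi_dU_\rho,\qquad Kb=K_0b-\mathbb E_\nu K_0b+\mathbb E_\gamma b.$$
Then $K1=1$. If $\mathbb E_\gamma b=0$, then $\mathbb E_\nu Kb=0$ and $\|Kb\|_\nu\le\sqrt{1+\zeta}\,\rho\|b\|_2\le\|b\|_2$. So $K$ is a pseudo-coupling. By (B),
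$$\|K-K_0\|\le\zeta,\qquad\mathcal E(\mathrm{id})\le Cn(1-\rho).$$

By (A), $\|K_0b\|_{L^4(\nu)}\le2Q^{1/2}\|b\|_2$. By (B) and (2), $\|K_0b\|_\nu\le2Q^{1/2}\|b\|_{4/3}$. Together with (3), these give assumption 1 of Lemma 5 for any $\eta\ge3/Q$.

**Step 3: a true coupling for each simple function.** Suppose $\|t\|_*\le1$, and $t$ takes values $v_i\in[-R,R]$ on the cells $A_1,\dots,A_m$ of a partition. Consider the convex set
$$\Big\{\Big(\int a_i\Psi\,d\gamma\Big)_{i\le m}:\ a_i\ge0,\ \sum_ia_i=1\Big\}.$$
Its support function at $(p_i)$ is $\mathbb E_\gamma\max_ip_i$. By (C), the point $\big(\int_{A_i}\Psi\,d\nu\big)_i$ has distance at most $\zeta$ from this set. Choose functions $a_i$ that achieve distance at most $2\zeta$. For $p\in\mathcal P_d$ and $|c_i|\le R^2$ we then have
$$\Big|\sum_ic_i\Big(\int_{A_i}p\,d\nu-\int a_ip\,d\gamma\Big)\Big|\le2\zeta\sqrt m\,R^2\|p\|_2\le\frac4Q\|p\|_2.\tag{6}$$

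Let $X,Y$ be $\rho$-correlated standard Gaussian vectors. Given $(X,Y)$, let $V=v_i$ with probability $a_i(X)$. Let $\psi$ be 1-Lipschitz with $\psi(0)=0$, and put $b=\psi\circ t$ and $a=\sum_i\psi(v_i)a_i$. Applying (6) with $p=1$ and with $p=K_0b$ gives
$$\|b\|_\nu^2=\mathbb E\psi(V)^2+O(1/Q),\qquad\langle b,Kb\rangle_\nu=\langle a,K_0b\rangle_\gamma+O(1/Q).$$
Moreover,
$$\|a\|_2^2\le\mathbb E\psi(V)^2\le C,\qquad\|K_0b-U_\rho b\|_2\le\rho^d,\qquad\langle a,U_\rho b\rangle_\gamma=\mathbb E\,\psi(V)b(Y).$$
Therefore
$$\mathcal E(\psi\circ t)=\mathbb E\big(\psi(V)-\psi(t(Y))\big)^2+O(\rho^d).$$
Comparing $\psi=\phi$ with $\psi=\mathrm{id}$ gives $\mathcal E(\phi\circ t)\le\mathcal E(t)+C\rho^d$.

Thus Lemma 5 applies with $\eta=C\rho^d$; note that $3R/\eta\le m$ and that $\eta\le1$ for large $n$. Lemma 4 now gives
$$(\mathbb E_\nu g-\mathbb E_\gamma g)^2\le Cn(1-\rho)+CLn\rho^d\le C\log(Ln).\qquad∎$$

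**Proof of Theorem 1(a).** Let $T$ have rows $x_j/|x_j|$, and put
$$\Omega=\{x:\|Tx\|_\infty\le\tfrac15\},\qquad P=I-\operatorname{proj}_\Omega,\qquad f=|P|=\operatorname{dist}(\cdot,\Omega).$$
The function $f$ is convex and 1-Lipschitz. By Moreau's decomposition, $P$ is the proximity operator of $x\mapsto\frac15\min\{\|z\|_{\ell^1}:T^*z=x\}$. This is the basis pursuit denoiser.

On the support of $\bar\nu$ we have $f(x)\ge|x|-1/5$, so $\mathbb E_{\bar\nu}f\ge4/5-o(1)$. Also $f(x)\le|x|$ and $\bar\gamma(\Omega^c)\le2Ne^{-n/50}$, so $\mathbb E_{\bar\gamma}f=o(1)$.

Suppose $G\in\mathcal N_L$ and $\kappa G$ is within $1/4$ of $f$, or of $P$, on $B^n$. In either case $\kappa|G|$ is within $1/4$ of $f$. Let $g$ be the average of $|\langle\xi,G\rangle|$ over all sign vectors $\xi$. The suitably normalized sign vectors form a Parseval frame, so $g\in\mathcal N_{L+1}$. Khintchine's inequality gives $|G|/\sqrt3\le g\le|G|$. By (4),
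$$\kappa(\mathbb E_{\bar\nu}g-\mathbb E_{\bar\gamma}g)\ge\frac{4/5-1/4}{\sqrt3}-\frac14-o(1)-\frac{8\kappa}{\sqrt n}\ge\frac1{20}-\frac{8\kappa}{\sqrt n}.$$
Proposition 6 bounds the left side by $C\kappa\sqrt{\log(Ln)/n}$. Hence $\log(Ln)\ge cn/\kappa^2$. ∎

## 4. Smoothed nonnegative functions are almost squares

For a general moment-matching measure, property (C) is not available. We obtain positivity from squares of polynomials instead, since these are nonnegative under every measure.

We use complex hypercontractivity in the case $p=q=4$ [We, Ep]: for every polynomial $w$ and every $z\in\mathbb C$ with $|1-z^2|\le2(1-|z|^2)$, we have $\|U_zw\|_4\le\|w\|_4$.

**Lemma 7.** For $0<r<1$ and $w\in L^4(\gamma)$,
$$\inf_{p\in\mathcal P_D}\|U_rw-p\|_4\le e^{-D(1-r)^{3/2}/2}\,\|w\|_4.$$

*Proof.* By density, assume $w$ is a polynomial. Let $\xi$ annihilate $\mathcal P_D$, with $\|\xi\|_{4/3}\le1$. The function $J(z)=\int\xi\,U_zw\,d\gamma$ is a polynomial with a zero of order greater than $D$ at $0$.

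Put $\omega=(1-z)/(1+z)$. The interior of the region above is $|\arg\omega|<\pi/3$, and $|J|\le\|w\|_4$ there. The function
$$\chi(z)=\frac{1-\omega^{3/2}}{1+\omega^{3/2}}$$
maps this domain conformally onto the unit disc, with $\chi(0)=0$. By the Schwarz lemma, $|J(r)|\le\chi(r)^D\|w\|_4$. At $z=r$ we have $\omega\ge(1-r)/2$, so $\chi(r)\le e^{-2\omega^{3/2}}\le e^{-(1-r)^{3/2}/2}$. Duality completes the proof. ∎

**Proposition 8.** Let $0<\sigma<1$ and $\rho=\sqrt{1-\sigma^2}$. Let $k,D$ be positive integers with $D\ge Ck^{11/2}\sigma^{-3}$. For every Borel $b:\mathbb R^n\to[0,1]$ there is $p\in\mathcal P_D$ with
$$\|U_\rho b-p^2\|_2\le C2^{-k}.$$

The degree does not depend on $n$, and it is polylogarithmic in the inverse error.

*Proof.* At a cost of $2^{-k}$, assume $b\ge2^{-k}$. Put $h=U_\rho b$ and $s=\sqrt h$. Derivative tensors are measured in the Hilbert–Schmidt norm.

**Step 1: the derivatives of $h$ are small relative to $h$.** Fix $x$ and put $\beta(z)=b(\rho x+\sigma z)$. Then $h(x+y)=\mathbb E\beta(Z+\rho y/\sigma)$. Expanding $\beta$ in Hermite polynomials gives
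$$|\nabla^jh(x)|=(\rho/\sigma)^j\sqrt{j!}\,\|\beta_j\|_2.$$
Use (2) with $\theta^2=1/k$. Since $\beta\le1$ and $h\ge2^{-k}$,
$$k^{-j/2}\|\beta_j\|_2\le\|\beta\|_{1+1/k}\le h(x)^{k/(k+1)}\le2h(x).$$
With $B=\sqrt k/\sigma$, it follows that $|\nabla^jh|/j!\le2B^jh$.

**Step 2: the derivatives of $s$.** For a formal power series with symmetric coefficient tensors $H_j$, use the norm $\sum_j(3B)^{-j}|H_j|$. It is submultiplicative, because symmetrization is an orthogonal projection.

By Step 1, the Taylor series of $h(x+\cdot)/h(x)-1$ has norm at most $2\sum_{j\ge1}3^{-j}=1$. Since $\sum_{i\ge0}\big|\binom{1/2}i\big|=2$, the Taylor series of $s(x+\cdot)/s(x)$ has norm at most 2. As $s\le1$, we obtain
$$|\nabla^js|\le2\,j!\,(3B)^j\qquad\text{for all }j.$$

**Step 3: the Hermite tail of $s$.** We have
$$\int|\nabla^ks|^2\,d\gamma=\sum_jj(j-1)\cdots(j-k+1)\,\|s_j\|_2^2.$$
Take $M=\lceil2(24Bk)^2\rceil$, so that $2k\le M\le Ck^3/\sigma^2$. Then
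$$\|s-\Pi_Ms\|_2\le2(3Bk)^k(M/2)^{-k/2}\le2\cdot8^{-k}.$$

**Step 4: approximation in $L^4$.** Put $r=1-1/(8M)$ and $e=(I-U_r)^ks$. For $j\le M$ we have $1-r^j\le1/8$, so $\|e\|_2\le3\cdot8^{-k}$. Also $\|e\|_\infty\le2^k$. Hence
$$\|e\|_4\le(\|e\|_2\|e\|_\infty)^{1/2}\le2\cdot2^{-k}.$$
Expanding $(I-U_r)^k$ shows that $s-e=U_rw$ with $\|w\|_\infty\le2^k$. The hypothesis gives $D\ge CkM^{3/2}$, so Lemma 7 provides $p\in\mathcal P_D$ with $\|U_rw-p\|_4\le2^{-k}$.

Thus $\|s-p\|_4\le3\cdot2^{-k}$, and $\|h-p^2\|_2\le\|s-p\|_4\|s+p\|_4\le C2^{-k}$. ∎

## 5. Moment matching and the explicit separation

**Proof of Theorem 2.** We choose $\sigma$ and $k$ below and prove the bound $C\sigma\sqrt n$. This is trivial if $\sigma>1/2$, because $g$ is 1-Lipschitz. So assume $\sigma\le1/2$, and put
$$\rho=\sqrt{1-\sigma^2},\qquad D=\lfloor d/8\rfloor,\qquad K=\Pi_{2D}U_\rho.$$
Elements of $\mathcal P_{2D}$ have the same $L^2$ and $L^4$ norms under $\nu$ as under $\gamma$. Hence $K$ is a pseudo-coupling, and
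$$\mathcal E(\mathrm{id})=2n(1-\rho)\le2n\sigma^2.$$

Suppose that
$$d\ge Ck^{11/2}\sigma^{-3}.\tag{7}$$
For $0\le b\le1$, take $p$ from Proposition 8. Then
$$\|Kb-p^2\|_\nu=\|\Pi_{2D}(U_\rho b-p^2)\|_2\le C2^{-k}.$$
Since $p^2\ge0$ everywhere,
$$\langle a,Kb\rangle_\nu\ge-C2^{-k}\|a\|_\nu\qquad(a\ge0,\ 0\le b\le1).\tag{8}$$

*The class $\mathcal N_L$.* Put
$$\sigma=C_1d^{-1/14}\sqrt{\log(Ld)},\qquad m=\lceil2\sigma^{-2}\log(Ld)\rceil,\qquad R=12^m,\qquad\eta=2\rho^m.$$
Then $2^{-m}\le\eta\le2/(Ld)$.

Split $K=K\Pi_m+K(I-\Pi_m)$. The second term has norm at most $\rho^m$. By (2) and (3), the first term contributes at most $3^{m/2}R^{-1/2}=2^{-m}\le\rho^m$ to the constant in assumption 1 of Lemma 5. So that assumption holds.

Let $t$ be as in assumption 2, with values $v_i$ on cells $A_i$. Using $K1=1$, $K^*1=1$ and (8),
$$\mathcal E(t)-\mathcal E(\phi\circ t)=\sum_{i,j}\big[(v_i-v_j)^2-(\phi(v_i)-\phi(v_j))^2\big]\langle1_{A_i},K1_{A_j}\rangle_\nu\ge-C2^{-k}R^4\eta^{-2}.$$
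This is at least $-\eta$ for $k=C_2m$, with $C_2$ a large absolute integer. For this $k$, condition (7) holds once $C_1$ is large enough. Lemmas 5 and 4 give
$$(\mathbb E_\nu g-\mathbb E_\gamma g)^2\le2n\sigma^2+Cn/d\le Cn\sigma^2.$$

*The class $\mathcal C_S$.* Put $k=\lceil2\log_2(Sd)\rceil$ and $\sigma=C_1d^{-1/3}\log^2(Sd)$. Again (7) holds for large $C_1$.

If $b\ge0$ and $\|b\|_4=1$, then $\|b-\min(b,2^{k/2})\|_2\le2^{-k/2}$. So (8) implies
$$\langle a,Kb\rangle_\nu\ge-C2^{-k/2}\|a\|_\nu\|b\|_4\qquad(a,b\ge0).$$
Every term on the right of (1) is nonnegative, and hence at most $|x-y|^2$. In particular $u$ is 1-Lipschitz. After discarding terms that vanish identically, the functions $a_j,b_j$ grow at most quadratically, and
$$\|a_j\|_{L^4(\nu)}\|b_j\|_4\le\big\|\,|x-y|^2\big\|_{L^4(\nu\otimes\gamma)}\le Cn.$$
Apply to (1) the linear functional that sends $a(x)b(y)$ to $\langle a,Kb\rangle_\nu$. This gives
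$$\mathcal E(\mathrm{id})-\mathcal E(g)\ge\mathcal E(u)-CSn2^{-k/2}\ge-Cn/d.$$
Now use (5). ∎

**Proof of Theorem 3.** We use a result of Guruswami [Sh, Theorem 4], as stated in [HW, Section 4]. For $n=42\cdot8^{i+1}$ there is an explicit binary linear code with dual distance at least $n/30$ and a deterministic polynomial-time decoder that corrects $n/60$ errors.

View the code as $\Lambda\subset\{\pm1\}^n$, and let the decoder output a fixed codeword when it fails. Put
$$r=n/120,\qquad\theta=1/240,\qquad H(v)=\big(r-\operatorname{dist}_{\ell^1}(v,\Lambda)\big)_+.$$
Let $v(x)$ be $x/\theta$ clipped coordinatewise to $[-1,1]$. Define
$$f(x)=\theta H(v(x))/\sqrt n,\qquad f_n(x)=f(\sqrt n\,x)/\sqrt n.$$
Both functions are 1-Lipschitz.

*A small ReLU network computes $f_n$.* Write the decoder as a polynomial-size circuit with gates $\min$, $\max$ and negation. It extends to a ReLU network $\mathrm{Dec}$ on $[-1,1]^n$ that is nonexpansive in $\ell^\infty$.

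Take disjoint open intervals $I_0,\dots,I_n\subset(-\frac12,\frac12)$. Let $w^j$ be obtained from $v$ by applying, in each coordinate, the continuous ramp that is $-1$ to the left of $I_j$, $+1$ to the right, and affine on $I_j$. Put
$$\delta_j=\|v-\mathrm{Dec}(w^j)\|_{\ell^1}+n\max_i\,(1-|w^j_i|).$$
Rounding $w^j$ to a sign vector shows that $\delta_j\ge\operatorname{dist}_{\ell^1}(v,\Lambda)$ for every $j$.

Suppose $\|v-z\|_{\ell^1}<r$ with $z\in\Lambda$. Some $I_j$ contains no coordinate of $v$. For this $j$, the vector $w^j$ is a sign vector. It differs from $z$ only where $|v_i-z_i|\ge1/2$, hence in at most $2r$ places. So $\mathrm{Dec}(w^j)=z$ and $\delta_j=\|v-z\|_{\ell^1}$.

Therefore $H(v)=\max_j(r-\delta_j)_+$ on $[-1,1]^n$. This is a ReLU network of polynomial size.

*No small certified network approximates $f_n$.* Let $\nu$ be the law of $(z_i|Z_i|)_{i\le n}$, where $z$ is uniform in $\Lambda$ and $Z\sim\gamma$ is independent of $z$. By the dual distance, any $d=\lceil n/30\rceil-1$ coordinates are independent standard Gaussians. So $\nu$ matches the moments of $\gamma$ up to degree $d$.

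Under $\nu$,
$$\mathbb E\|v(x)-z\|_{\ell^1}\le n\,\mathbb P(|Z_1|<\theta)\le\theta n=r/2.$$
Hence $\mathbb E_{\bar\nu}f_n\ge\theta^2$.

Under $\gamma$, the event $f(x)>0$ forces $\operatorname{sign}x$ to lie within Hamming distance $r$ of $\Lambda$. The Hamming balls of radius $2r$ about the codewords are disjoint. So this event has probability at most $\binom n{\le r}/\binom n{\le2r}=o(1)$. As $f_n\le2\theta^2$, we get $\mathbb E_{\bar\gamma}f_n=o(1)$.

Take $\varepsilon_0=\theta^2/4$. If $|f_n-\kappa g|\le\varepsilon_0$ on $B^n$, then (4) gives
$$\kappa(\mathbb E_{\bar\nu}g-\mathbb E_{\bar\gamma}g)\ge\theta^2/2-o(1)-8\kappa/\sqrt n.$$
Both claims now follow from Theorem 2. ∎

## 6. The matching upper bound

Fix a finite set $X\subset B^n$. For a matrix $H$ on $X\times X$, let $\|H\|_+$ be the least $W$ such that
$$H(x,y)=\langle a(x),b(y)\rangle,\qquad|a(x)|^2,\ |b(y)|^2\le W,$$
for vectors $a(x),b(y)$ with nonnegative entries.

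The attainable triples $\big(H,(|a(x)|^2)_x,(|b(y)|^2)_y\big)$ form a finite-dimensional convex cone with a compact base, which is therefore closed. Consequently we may integrate factorizations, and we may use nonnegative $L^2$ functions as vectors. Concatenation shows that $\|\cdot\|_+$ is subadditive. Tensor products show that it is submultiplicative. **All products of matrices in this section are entrywise.**

### From factorizations to networks

**Lemma 9.** Let $F$ map $X$ into a Euclidean space. Suppose that
$$\Delta(x,y)=|x-y|^2-|F(x)-F(y)|^2$$
satisfies $\|\Delta\|_+\le W$. Then for every $L$ there is $g\in\mathcal N_L$ with $|g-F|\le\frac12\sqrt{W/L}$ on $X$. With only ReLU, or only soft shrinkage, depth $2L^2$ gives error at most $3\sqrt{W/L}$.

*Proof.* Take a factorization of $\Delta$. Since $\Delta(x,x)=0$, the vectors $a(x)$ and $b(x)$ have disjoint supports. Put $t=(a-b)/\sqrt8$. Its coordinatewise absolute value is $\operatorname{abs}t=(a+b)/\sqrt8$, and $|t|\le\sqrt W/2$. Expanding the squares gives
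$$|t(x)-t(y)|^2-|\operatorname{abs}t(x)-\operatorname{abs}t(y)|^2=\Delta(x,y).$$
Thus the correspondence $(x,\operatorname{abs}t(x))\mapsto(F(x),t(x))$ preserves distances. It extends to an affine isometry on the affine hull. Composing with the projection onto that hull gives an affine contraction $A$.

The layer $\Theta(y,z)=L^{-1/2}A(\sqrt L\,y,\sqrt L\operatorname{abs}z)$ belongs to $\mathcal N_1$. It maps $(x,t(x))/\sqrt L$ to $(F(x),t(x))/\sqrt L$.

Start with $L$ slots, each holding $x/\sqrt L$, and one register holding $0$. Apply $\Theta$ to each slot in turn, together with the register. Output the sum of the slots divided by $\sqrt L$. This defines $g\in\mathcal N_L$.

If the register had started at $t(x)/\sqrt L$, it would have kept that value and the output would have been exactly $F(x)$. All steps are nonexpansive, so $|g(x)-F(x)|\le|t(x)|/\sqrt L$. For the same reason, the register always has norm at most $\sqrt{W/L}$.

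For the last assertion we rotate in small steps, as in [Go]. Let $J=2L$. Project the point $(s,0)\in\mathbb R^2$ successively onto the half-planes
$$-j\pi/J\le\arg\le\pi-j\pi/J,\qquad j=1,\dots,J.$$
The result is $(s_++\cos^J(\pi/J)\,s_-,\,0)$. Its first coordinate differs from $|s|$ by at most $\pi^2|s|/(2J)$. Using this in place of every absolute value adds an error of at most $(\pi^2/4)\sqrt{W/L}$ in total.

Each projection is one layer of ReLU and identity neurons. On a bounded set, the identity is a shifted ReLU, and $s_+=S_\tau(s+\tau)$ for large $\tau$. ∎

### Constructing the factorization

**Lemma 10.** If the vectors $\xi_x$ lie in the unit ball of a Hilbert space, then $\big\|\,|\xi_x-\xi_y|^2\big\|_+\le14$.

*Proof.* Let $v_x=\langle Z,\xi_x\rangle$, with $Z$ standard Gaussian on the span of the $\xi_x$. Then
$$|\xi_x-\xi_y|^2=2\,\mathbb E(v_x-v_y)_+^2=\mathbb E\iint_{p<q}\big(2e^{(p+q)/4}1_{q<v_x}\big)\big(2e^{-(p+q)/4}1_{v_y<p}\big)\,dp\,dq.$$
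The two factors have squared norms $8\,\mathbb Ee^{v_x}$ and $8\,\mathbb Ee^{-v_y}$. Both are at most $8\sqrt e<14$. ∎

Let $F$ be 1-Lipschitz on $B^n$. Extend it to $\mathbb R^n$ by composing with the projection onto $B^n$. Define the matrices
$$u=|x-y|^2,\qquad w=|F(x)-F(y)|^2,\qquad G_\lambda=e^{-\lambda u}.$$
The nonnegative unit vectors $\varphi_x(z)=(4\lambda/\pi)^{n/4}e^{-2\lambda|x-z|^2}$ in $L^2(dz)$ satisfy $\langle\varphi_x,\varphi_y\rangle=G_\lambda(x,y)$. Also
$$1-G_\lambda=\tfrac12|\varphi_x-\varphi_y|^2=\lambda u\int_0^1G_{\theta\lambda}\,d\theta.$$
Hence, by Lemma 10,
$$\|u\|_+\le14,\qquad\|G_\lambda\|_+\le1,\qquad\|1-G_\lambda\|_+\le7\min(1,2\lambda).\tag{9}$$

**Lemma 11.** Let $\alpha=1-1/(2n)$ and $H_\lambda=(3n/\lambda)\,G_{\alpha\lambda}-wG_\lambda$. Then $\|H_\lambda\|_+\le7n/\lambda$.

*Proof.* Fix $z\in\mathbb R^n$ and put
$$\xi_x=\sqrt{\lambda/n}\,(F(x)-F(z)),\qquad\omega_x(z)=e^{\lambda|x-z|^2/n}\ge1+|\xi_x|^2.$$
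The vectors $(|\xi_x|^2,\sqrt2\,\xi_x,1)$ and $(1,-\sqrt2\,\xi_y,|\xi_y|^2)$ have inner product $|\xi_x-\xi_y|^2$. Their norms are $1+|\xi_x|^2$ and $1+|\xi_y|^2$. So
$$M_z(x,y)=\frac{|\xi_x-\xi_y|^2}{\omega_x(z)\,\omega_y(z)}$$
is a matrix of inner products of vectors in a unit ball.

Grothendieck's inequality holds with a constant less than 2 [Kr]. In its dual form, it gives random signs $\epsilon_x,\epsilon'_y$ with $M_z(x,y)=2\,\mathbb E\,\epsilon_x\epsilon'_y$. Then $2-M_z=4\,\mathbb P(\epsilon_x\ne\epsilon'_y)$, so $\|2-M_z\|_+\le4$.

Multiply by $(\varphi_x\omega_x)(z)\,(\varphi_y\omega_y)(z)$ and integrate in $z$. We have $\langle\varphi_x\omega_x,\varphi_y\omega_y\rangle=\alpha^{-n/2}G_{\alpha\lambda}$ and $1\le\alpha^{-n/2}\le\sqrt2$. Therefore
$$\big\|2\alpha^{-n/2}G_{\alpha\lambda}-(\lambda/n)\,wG_\lambda\big\|_+\le4\sqrt2.$$
Add $(3-2\alpha^{-n/2})G_{\alpha\lambda}$, whose coefficient lies in $[0,1]$, and multiply by $n/\lambda$. ∎

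**Proof of Theorem 1(b).** Let $s$ be an integer with $2\le s\le n$, and put $q(\tau)=e^{-\tau}(1-e^{-\tau})$. The substitution $\tau=\mu u$ gives the exact identity
$$\int_0^\infty(1-G_\mu)^s\,H_{s\mu}\,\frac{d\mu}\mu=\frac{3n}s\,I_1u-I_0w,\tag{10}$$
where
$$I_0=\int_0^\infty q(\tau)^s\,\frac{d\tau}\tau,\qquad I_1=\int_0^\infty q(\tau)^se^{s\tau/(2n)}\,\frac{d\tau}{\tau^2}.$$
On the diagonal, both sides of (10) vanish.

Integrating over $[1,2]$ shows that $I_0\ge9^{-s}\log2$. Since $s\le n$,
$$\frac{I_1}{I_0}\le\frac{\int q^se^{\tau/2}\tau^{-2}\,d\tau}{\int q^s\tau^{-1}\,d\tau}.$$
The right side is finite for each $s\ge2$. As $q$ has its unique maximum at $\log2$, it tends to $\sqrt2/\log2$ as $s\to\infty$. So $3I_1/I_0\le C_3$ for an absolute constant $C_3\ge1$.

By (9) and Lemma 11, the left side of (10) has $\|\cdot\|_+$ at most
$$7^{s+1}\,\frac ns\int_0^\infty\min(1,2\mu)^s\,\frac{d\mu}{\mu^2}\le4\cdot7^{s+1}\,\frac ns.$$
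Thus $\vartheta=3nI_1/(sI_0)$ satisfies
$$\vartheta\le C_3n/s,\qquad\|\vartheta u-w\|_+\le C\,63^s\,n/s.$$

For $\kappa^2\ge C_3$, choose $s=\max(2,\lceil C_3n/\kappa^2\rceil)\le n$. Then $\vartheta\le\kappa^2$, and
$$u-\frac w{\kappa^2}=\frac{\vartheta u-w}{\kappa^2}+\Big(1-\frac\vartheta{\kappa^2}\Big)u.$$
Hence $\|u-w/\kappa^2\|_+\le W:=Ce^{Cn/\kappa^2}$, whatever the finite set $X$.

Let $X$ be an $\varepsilon/(4\kappa)$-net of $B^n$. Apply Lemma 9 to $F/\kappa$ with $L=\lceil W\kappa^2/\varepsilon^2\rceil$. Then $|F-\kappa g|\le\varepsilon/2$ on $X$, and so $|F-\kappa g|\le\varepsilon$ on $B^n$.

For the second bound it suffices to treat $\kappa=1$. Take an $\varepsilon/4$-net with $|X|\le(12/\varepsilon)^n$. The factorization of $\Delta=u-w$ with $a(x)=\Delta(x,\cdot)$ and $b(y)=e_y$, after balancing the two norms, gives $\|\Delta\|_+\le4\sqrt{|X|}$. Apply Lemma 9 again. Its last assertion gives the claims for ReLU and soft shrinkage. ∎

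## 7. What remains open

Theorem 1 is sharp up to the constant in the exponent. I do not expect the exponents $1/14$ and $1/3$ in Theorems 2 and 3 to be optimal; Theorem 1 suggests $1/2$. The upper bounds use very wide networks, and I do not determine the trade-off between width and depth. The class $\mathcal N_L$ also excludes general activations that act jointly on many coordinates, such as singular value shrinkage. Whether these can avoid the loss is not settled here.
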